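\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Iso}{\mathrm{Iso}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\ebf}{\mathbf{e}}
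\newcommand{\zbar}{{\overline{z}}}
\newcommand{\tpsi}{\tilde{\psi}}

\begin{document}
\title[Winding numbers and the residue theorem]{Generating series of winding numbers and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier, Funke, Imamo\={g}lu and Li computed the Shintani lift of a differential of the third kind on a modular or Shimura curve. We give a short proof of their theorem, including the case of poles at cusps, at elliptic points and on the geodesics. Each orbital integral is a Gaussian average of periods of the differential, and the residue theorem evaluates these periods.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\Gamma\backslash\Hb$ be a modular or Shimura curve with compactification $M^*$. Shintani \cite{Sh} integrated a holomorphic differential $\eta$ on $M^*$ against a theta kernel. He obtained a modular form of weight $3/2$ whose coefficients are sums of integrals of $\eta$ over geodesics $c(X)$. Bruinier, Funke, Imamo\={g}lu and Li \cite{BFIL} allowed $\eta$ to have simple poles. By their main theorem, the generating series of cycle integrals then becomes modular once an explicit term is added for each pole. The purpose of this note is to give a simpler proof of that theorem.

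As an illustration, take $\Gamma=\PSL_2(\Zb)$ and $\eta=-d\log(j-1728)$, whose residue divisor is $[\infty]-[i]$. Let $\Qc_D$ be the set of integral binary quadratic forms $X=[A,B,C]$ of discriminant $D$. For $D>0$ put $\Ind(X)=\frac1{2\pi i}\int_{c(X)}\eta$, regularized as in Section \ref{subsec:cycles}. If $c(X)$ is closed and avoids $i$, this counts the clockwise turns of $j(c(X))$ around $1728$. We write $\tau=u+iv\in\Hb$, $\ebf(w)=e^{2\pi i w}$ and $q^m=\ebf(m\tau)$.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{BFIL}}]\label{thm:one}
Let $\Delta<0$ be a fundamental discriminant with genus character $\chi_\Delta$ and Dirichlet $L$-function $L(s,\Delta)$. Then
\begin{multline*}
L(0,\Delta)+\sum_{d>0}q^d\sum_{X\in\PSL_2(\Zb)\backslash\Qc_{|\Delta|d}}\chi_\Delta(X)\Ind(X)\\
-\frac12\sum_{d\in\Zb}q^d\sum_{X\in\Qc_{|\Delta|d}}\chi_\Delta(X)\sgn(A+C)\erfc\Bigl(2\sqrt{\pi v/|\Delta|}\,|A+C|\Bigr)
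\end{multline*}
is a real-analytic modular form of weight $3/2$ for $\Gamma_0(4)$.
\end{thm}

The general result is \cite[Theorem 3.7]{BFIL}, stated below as Theorem \ref{thm:main}. Its original proof applies Stokes' theorem to a discontinuous primitive of the kernel. This takes a current equation for the primitive, the asymptotics of the kernel at the cusps, which come from a partial Poisson summation \cite{FM}, and the asymptotics of the primitive, which come from a second Poisson summation with incomplete gamma functions. The later extensions to harmonic Maass forms \cite{AS}, meromorphic cusp forms \cite{ABS} and nearly holomorphic forms \cite{LZ} also work with singular primitives and boundary integrals.

We need none of these three ingredients. A lattice vector $X$ contributes to the kernel through the form $g(p_X)\,dp_X$, where $g$ is a Gaussian and $p_X$ is a real function on $\Hb$. Ignoring the cusps, Fubini's theorem turns its orbital integral into
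\[
\int_\Rb g(t)P(t)\,dt,\qquad P(t)=\int_{\Gamma_X\backslash\{p_X=t\}}\eta .
\]
By the residue theorem $P$ is a step function. Its value at $0$ is the cycle integral, and each jump contributes a tail of the Gaussian, which is an error function. To handle the cusps, we remove the constant term of $\eta$ near the cusps orthogonal to $X$, of which there are at most two. The unfolding then converges absolutely by a termwise estimate. The effect on $P$ is either a linear term in $t$, which integrates to zero against $g$, or one more jump. The only result on theta functions that we quote is the classical transformation law of the kernel.

Several ideas here are borrowed. Unfolding and moving the contour is Shintani's method for holomorphic $\eta$, where $P$ is constant. The form $g(p_X)\,dp_X$ is that of Kudla and Millson \cite{KM}, and its relation to the error functions of Zwegers \cite{Zw} is explained in \cite{FK}. Removing a constant term above a fixed height is familiar from the Rankin--Selberg method, see \cite{Za}. Our contribution is to let this truncation depend on $X$ and to evaluate all orbital integrals through $P$.

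Section \ref{sec:setup} fixes the notation. In Section \ref{sec:main} we state and prove the main theorem, and then specialize it to Theorem \ref{thm:one}.

\section{Setup}\label{sec:setup}

\subsection{Modular and Shimura Curves.}
Let $V$ be the space of trace zero elements in an indefinite quaternion algebra over $\Qb$. Fix $N\in\Qb_{>0}$, and let $Q$ be $-N$ times the reduced norm, with bilinear form normalized by $(X,X)=2Q(X)$. We identify $V\otimes\Rb$ with the space of real matrices
\[
X=[A,B,C]:=\smat{-B/2}{-C}{A}{B/2},\qquad Q(X)=\tfrac N4(B^2-4AC),
\]
on which $\SL_2(\Rb)$ acts by conjugation. If the algebra is split, we take $V$ to be the set of such matrices with rational entries. For $z=x+iy\in\Hb$ put
\[
p_X(z):=\sqrt N\,\frac{A|z|^2+Bx+C}{y}.
\]
This function is written $(X,X(z))$ in \cite{BFIL}. It satisfies $p_{\gamma X}(\gamma z)=p_X(z)$ for $\gamma\in\SL_2(\Rb)$. Direct expansion gives
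\begin{gather}
(X,X)_z:=2Q(X)+p_X^2=N\Bigl(A^2y^2+\frac{(2Ax+B)^2}{2}+\frac{(Ax^2+Bx+C)^2}{y^2}\Bigr),\label{eq:maj}\\
y^2|\nabla p_X|^2=4Q(X)+p_X^2\le 2(X,X)_z,\label{eq:grad}
\end{gather}
where $\nabla$ is the Euclidean gradient. In particular $(X,X)_z$ is positive definite.

Let $L\subset V$ be an even lattice with dual $L'$. Let $\Gamma\subset\PSL_2(\Rb)$ be the image of a finite index subgroup of the discriminant kernel of $L$ in $\mathrm{Spin}(V)(\Qb)$. It preserves each coset $L+h$ with $h\in L'/L$. We put $M=\Gamma\backslash\Hb$ and denote stabilizers in $\Gamma$ by subscripts. All surfaces carry the complex orientation.

\subsection{Cusps and Truncation.}
Let $\Iso(V)$ be the set of isotropic lines in $V$, which is empty unless the algebra is split. The compact Riemann surface $M^*$ is the union of $M$ and the finitely many cusps $[\ell]\in\Gamma\backslash\Iso(V)$. Put $u_0=[0,0,-1]$. For one line $\ell$ in each class choose $\sigma_\ell\in\SL_2(\Zb)$ with $\sigma_\ell u_0\in\ell$, and for each other line $\gamma\ell$ of the class take $\sigma_{\gamma\ell}=\gamma\sigma_\ell$. Working \emph{in the coordinates at $\ell$} means replacing $z$ by $z_\ell=x_\ell+iy_\ell:=\sigma_\ell^{-1}z$ and $X$ by $\sigma_\ell^{-1}X$.

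In these coordinates, $X\perp\ell$ means $A=0$. The group $\Gamma_\ell$ is generated by a translation $z\mapsto z+\alpha_\ell$ with $\alpha_\ell>0$, which sends $[0,B,C]$ to $[0,B,C-\alpha_\ell B]$. Define $0\le h_\ell<\beta_\ell$ by
\[
L\cap\ell=\beta_\ell\Zb\,u_0,\qquad (L+h)\cap\ell=(h_\ell+\beta_\ell\Zb)\,u_0,
\]
with $h_\ell:=0$ if the second intersection is empty. For large $T$ the horoballs $H_\ell(T):=\{y_\ell>T\}$ have disjoint closures. Removing their images $\Gamma_\ell\backslash H_\ell(T)$ from $M$ leaves a compact set $M_T$.

\subsection{Differentials of the third kind.}
Throughout, $\eta$ is a meromorphic $1$-form on $M^*$ with at most simple poles. Its residues $r_\zeta$ may be any complex numbers. We also write $\eta$ for its pullbacks. Since $\ebf(z_\ell/\alpha_\ell)$ is a local parameter at $[\ell]$, we have
\begin{equation}\label{eq:cusp}
\eta=\bigl(a_\ell+O(e^{-2\pi y_\ell/\alpha_\ell})\bigr)dz_\ell\quad(y_\ell\to\infty),\qquad a_\ell:=2\pi i\,r_{[\ell]}/\alpha_\ell .
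\end{equation}
We always take $T\ge1$ so large that the closures of the $H_\ell(T)$ in $\Hb$ are disjoint and contain no pole of $\eta$.

\subsection{Level Curves and Cycle Integrals.}\label{subsec:cycles}
For $0\ne X\in V$ and $t\in\Rb$, let
\[
c(X,t):=\Gamma_X\backslash\{p_X=t\},\quad\text{oriented as the boundary of }\ \Gamma_X\backslash\{p_X<t\}.
\]
There are four standard cases.
\begin{enumerate}
\item[(a)] $Q(X)<0$. The function $p_X$ has constant sign, its level sets are concentric hyperbolic circles, and $\Gamma_X$ is finite.
\item[(b)] $X$ spans an isotropic line $\ell$. Then $p_X$ is a constant multiple of $1/y_\ell$, and $\Gamma_X=\Gamma_\ell$.
\item[(c)] $Q(X)>0$ and $X^\perp$ is anisotropic. The level sets are the geodesic $\{p_X=0\}$ and its equidistant curves. The group $\Gamma_X$ is infinite cyclic, and the curves $c(X,t)$ are closed.
\item[(d)] $Q(X)>0$ and $X^\perp$ contains two isotropic lines. The level sets are as in (c), but $\Gamma_X$ is trivial. Each $c(X,t)$ runs from one of these lines, $\ell_{-X}$, to the other, $\ell_X$. In the coordinates at either line $\ell$ we have $X=[0,B,C]$ with $B\neq0$, and $\ell=\ell_X$ exactly when $B>0$.
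\end{enumerate}
The lines named in (b) and (d) are the only ones in $\Iso(V)$ orthogonal to $X$.

For $Q(X)>0$ put $c(X):=c(X,0)$. It is oriented counterclockwise if $A>0$. Line integrals through a pole are always Cauchy principal values. This defines $\int_{c(X)}\eta$ in case (c). In case (d), let $c(X)_R$ be the part of $c(X)$ outside $H_{\ell_X}(R)\cup H_{\ell_{-X}}(R)$, and put
\begin{equation}\label{eq:cycle}
\int_{c(X)}\eta:=\lim_{R\to\infty}\Bigl(\int_{c(X)_R}\eta-iR\,(a_{\ell_X}-a_{\ell_{-X}})\Bigr).
\end{equation}
The limit exists by \eqref{eq:cusp}. For $m>0$, the trace of $\eta$ is the finite sum
\[
\Tr_{m,h}(\eta):=\frac1{2\pi i}\sum_{\substack{X\in\Gamma\backslash(L+h)\\ Q(X)=m}}\int_{c(X)}\eta .
\]

\section{The theta lift and the main result}\label{sec:main}

\subsection{Theta functions.}
Let $\Ac_{3/2}(\rho_L)$ be the space of real-analytic functions $f=(f_h)_{h\in L'/L}$ on $\Hb$ of weight $3/2$ for the Weil representation, that is, with
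\begin{equation}\label{eq:weil}
\begin{split}
f_h(\tau+1)&=\ebf(Q(h))f_h(\tau),\\
f_h(-1/\tau)&=\tau^{3/2}\,\frac{\ebf(-1/8)}{\sqrt{|L'/L|}}\sum_{\mu\in L'/L}\ebf(-(h,\mu))f_\mu(\tau).
\end{split}
\end{equation}
Put $g(t):=\sqrt v\,e^{-\pi vt^2}$, so that $\int_0^\infty g(t)\,dt=\frac12$. The Shintani and Millson theta functions have the components
\begin{align*}
\Theta_h(\tau,z,\varphi_\Sh)&:=\sum_{X\in L+h}g(p_X)\,\frac{\partial p_X}{\partial\zbar}\,q^{Q(X)},\\
\Theta_h(\tau,z,\psi)&:=\frac v2\sum_{X\in L+h}p_X\,g(p_X)\,q^{Q(X)}.
\end{align*}
We use the classical fact that, for each $z$, the function $\Theta(\tau,z,\varphi_\Sh)$ satisfies \eqref{eq:weil}; see \cite{Sh} or \cite[Theorem 4.1]{Bo}.

With the convention $\sgn(0)=0$, define
\[
\tpsi_X(z):=-\sgn(p_X)\int_{|p_X|}^\infty g(t)\,dt=-\tfrac12\sgn(p_X)\erfc\bigl(\sqrt{\pi v}\,|p_X|\bigr).
\]
Since $(|p_X|+s)^2\ge p_X^2+s^2$ for $s\ge0$, we have
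\begin{equation}\label{eq:tail}
\bigl|\tpsi_X(z)\,q^{Q(X)}\bigr|\le\tfrac12e^{-\pi v(X,X)_z}.
\end{equation}
We can therefore define a function on $M^*$ by
\[
\Psi_h(\tau,z):=\sum_{X\in L+h}\tpsi_X(z)\,q^{Q(X)}\quad(z\in\Hb),\qquad
\Psi_h(\tau,[\ell]):=-\Bb_1(h_\ell/\beta_\ell),
\]
where $\Bb_1(b)=b-\frac12$ for $0<b<1$ and $\Bb_1(0)=0$. In the notation of \cite{BFIL}, $\Psi_h(\tau,\zeta)=\sum_{m\in\Qb}\Theta_{m,h}(v,\zeta,\tpsi^0)q^m$. Finally, the unary theta series of a cusp has the components
\[
\Theta_{\ell,h}(\tau):=\frac{\sqrt N}2\sum_B B\,q^{NB^2/4},
\]
where $B$ runs over the numbers for which $L+h$ contains some $[0,B,C]$ in the coordinates at $\ell$.

\subsection{Regularized Lift and Main Theorem.}
Simple poles are locally integrable on a surface, so we may set
\[
I_T(\tau):=\int_{M_T}\Theta(\tau,z,\varphi_\Sh)\,d\zbar\wedge\eta,\qquad
U(\tau):=\frac{2i}{\sqrt N}\sum_{[\ell]}\frac{a_\ell\alpha_\ell}{\beta_\ell}\,\Theta_\ell(\tau).
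\]

\begin{thm}[{\cite[Theorem 3.7]{BFIL}}]\label{thm:main}
The limit
\[
I(\tau,\eta):=\lim_{T\to\infty}\bigl(I_T(\tau)-T\,U(\tau)\bigr)
\]
exists and belongs to $\Ac_{3/2}(\rho_L)$. Its components are given by the absolutely convergent series
\begin{equation}\label{eq:main}
\frac1{2\pi i}I_h(\tau,\eta)=\sum_{m>0}\Tr_{m,h}(\eta)\,q^m-\sum_{\zeta\in M^*}r_\zeta\,\Psi_h(\tau,\zeta).
\end{equation}
For the lowering operator $L_\tau=-2iv^2\partial_{\overline\tau}$, one has
\begin{equation}\label{eq:lower}
L_\tau I(\tau,\eta)=-2\pi i\sum_{\zeta\in M}r_\zeta\,\Theta(\tau,\zeta,\psi).
\end{equation}
\end{thm}

\begin{rmk}
To compare with \cite{BFIL}, put $\epsilon=e^{-2\pi T}$ and note three conventions.
\begin{enumerate}
\item[(i)] In the counterterms of \cite{BFIL}, the symbol $r_\ell(\eta)$ has to be read as the constant term $a_\ell$, as it is in Section 2.4 there. In the Fourier expansion it is the residue.
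\item[(ii)] The integrand is printed there as $\eta\wedge\Theta\,d\zbar$. With the complex orientation, the limit written there is $-I(\tau,\eta)$. We have ordered the factors so that \eqref{eq:main} and \eqref{eq:lower} hold with the signs stated in \cite{BFIL}.
\item[(iii)] In \cite{BFIL} the sum in \eqref{eq:lower} includes the cusps, where $\Theta(\tau,\zeta,\psi)$ has the value $0$.
\end{enumerate}
\end{rmk}

\subsection{Unfolding.}
Fix $\tau$ and $h$, and let $\Lambda$ be the set of nonzero vectors in $L+h$. For $X\in\Lambda$ define
\[
\eta_X:=\eta-\sum_{\ell\perp X}\mathbf 1_{H_\ell(T)}\,a_\ell\,dz_\ell,\qquad
J_X:=\int_{\Gamma_X\backslash\Hb}g(p_X)\,dp_X\wedge\eta_X,
\]
where $\mathbf 1$ denotes an indicator function. Both depend on $T$, and $\gamma^*\eta_{\gamma X}=\eta_X$ for $\gamma\in\Gamma$.

\begin{lemma}\label{lem:unfold}
The integrals $J_X$ and the following series converge absolutely, and
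\[
I_{T,h}(\tau)=\sum_{X\in\Gamma\backslash\Lambda}J_X\,q^{Q(X)}+o(1)\qquad(T\to\infty).
\]
\end{lemma}

\begin{proof}
The $\Gamma$-invariant form
\[
\Omega:=\sum_{X\in\Lambda}q^{Q(X)}g(p_X)\,dp_X\wedge\eta_X
\]
agrees on $M_T$ with the integrand of $I_{T,h}$, because there $\eta_X=\eta$ and $dz\wedge\eta=0$. By \eqref{eq:grad} and the inequality $\sqrt{2s}\,e^{-\pi s}\le e^{-s}$,
\[
\bigl|q^{Q(X)}g(p_X)\nabla p_X\bigr|\le y^{-1}e^{-v(X,X)_z}.
\]
So the sum of the absolute values of the terms of $\Omega$ is integrable over the compact set $M_T$.

On $H_\ell(T)$ we use the same bound in the coordinates at $\ell$, where the entries $A,B,C$ of the vectors in $\Lambda$ have a common denominator. Sum it first over $C$, which gives a factor $O(y)$, and then over $B$. By \eqref{eq:maj}, the vectors with a given $A$ contribute $O(e^{-vNA^2y^2})$, uniformly in $A$, $x$ and $y\ge1$. If $A\ne0$, then $\eta_X=\eta=O(1)\,dz$. If $A=0$, then $\eta_X=O(e^{-2\pi y/\alpha_\ell})\,dz$ by \eqref{eq:cusp}. Hence the sum of the absolute values of the terms of $\Omega$ is $O(e^{-2\pi y/\alpha_\ell})\,dx\,dy$ on $H_\ell(T)$, with a constant independent of $T$.

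It follows that $\int_M\Omega=I_{T,h}(\tau)+o(1)$, and that $\int_M\Omega$ may be unfolded.
\end{proof}

We will also fold up sums over poles. Let $z\in\Hb$ lie over $\zeta\in M$. The points of the Riemann surface $\Gamma_X\backslash\Hb$ over $\zeta$ are the $w=\Gamma_X\gamma z$ with $\gamma\in\Gamma_X\backslash\Gamma$. Each occurs $e_w$ times, where $e_w=[\Gamma_{\gamma z}:\Gamma_{\gamma z}\cap\Gamma_X]$ is its ramification index over $M$, and $\res_w\eta=e_wr_\zeta$. As $\tpsi_X(\gamma z)=\tpsi_{\gamma^{-1}X}(z)$, we get
\begin{equation}\label{eq:fold}
\sum_{X\in\Gamma\backslash\Lambda}q^{Q(X)}\sum_{w\in\Gamma_X\backslash\Hb}\tpsi_X(w)\res_w\eta=\sum_{\zeta\in M}r_\zeta\,\Psi_h(\tau,\zeta).
\end{equation}
The double series converges absolutely by \eqref{eq:tail}.

\subsection{Orbital integrals.}

\begin{prop}\label{prop:orbit}
For every $X\in\Lambda$,
\[
J_X=K_X-2\pi i\sum_{w\in\Gamma_X\backslash\Hb}\tpsi_X(w)\res_w\eta,
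\]
where, in the four cases of Section \ref{subsec:cycles},
\[
K_X=\begin{cases}
0&\text{\rm(a)},\\
-2\pi i\,r_{[\ell]}\,\tpsi_X(\sigma_\ell(iT))&\text{\rm(b)},\\
\int_{c(X)}\eta&\text{\rm(c)},\\
\int_{c(X)}\eta+iT(a_{\ell_X}-a_{\ell_{-X}})&\text{\rm(d)}.
\end{cases}
\]
\end{prop}

\begin{proof}
Write $p=p_X$ and $P(t)=\int_{c(X,t)}\eta_X$, so that $P(t)=0$ if the curve is empty. The function $p$ has no critical point, apart from the center in case (a). Since $g$ is even, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
J_X=\int_0^\infty g(t)\bigl(P(t)+P(-t)\bigr)\,dt .
\end{equation}
In cases (a) and (b) we have $P(0)=0$. In cases (c) and (d) we have $P(0)=K_X$, because in case (d) replacing $\eta$ by $\eta_X$ subtracts $i(R-T)(a_{\ell_X}-a_{\ell_{-X}})$ from the integral over $c(X)_R$ in \eqref{eq:cycle}.

We claim that, for all but countably many $t>0$,
\begin{equation}\label{eq:step}
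P(t)+P(-t)=2P(0)+2\pi i\sum_{|p(w)|<t}\sgn(p(w))\res_w\eta .
\end{equation}
Here $w$ runs over the poles in $\Gamma_X\backslash\Hb$, and in case (b) the point $w_0=\sigma_\ell(iT)$ is counted as one more pole, with residue $r_{[\ell]}$. The proposition follows by inserting \eqref{eq:step} into \eqref{eq:fubini}, since
\[
\sgn(p(w))\int_{|p(w)|}^\infty g(t)\,dt=-\tpsi_X(w).
\]
The absolute convergence in \eqref{eq:fold} permits termwise integration. We now check \eqref{eq:step}.

(a) The region $\Gamma_X\backslash\{|p|<t\}$ is a disc or is empty. The integral of $\eta_X=\eta$ over its boundary is $\sgn(p)\,(P(t)+P(-t))$. So \eqref{eq:step} is the residue theorem.

(b) The same region is now a disc punctured at the cusp, and the boundary integral of $\eta_X$ is again $\sgn(p)\,(P(t)+P(-t))$. If $t<|p(w_0)|$, the region lies in $\Gamma_\ell\backslash H_\ell(T)$. There $\eta_X$ is holomorphic, also at the puncture, so both sides of \eqref{eq:step} vanish. If $t>|p(w_0)|$, then $\eta_X=\eta$ on the boundary. The residue theorem for $\eta$ gives \eqref{eq:step}, with the residue $r_{[\ell]}$ coming from the puncture.

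(c), (d) We show that there is a constant $\lambda$ such that, for all $s<t$,
\begin{equation}\label{eq:strip}
P(t)-P(s)=\lambda(t-s)+2\pi i\sideset{}{'}\sum_{s\le p(w)\le t}\res_w\eta,
\end{equation}
where the prime gives weight $\frac12$ to poles on the two boundary curves. In case (c), this is the residue theorem on the compact annulus $\Gamma_X\backslash\{s\le p\le t\}$, and $\lambda=0$.

In case (d), use the coordinates at either $\ell=\ell_{\pm X}$. Then $c(X,t)$ is the ray $Bx+C=ty/\sqrt N$. So the horocycle $y=T$ meets the region $\{s\le p\le t\}$ in a horizontal segment of length $(t-s)T/(\sqrt N|B|)$. The two segments cut the region into a compact piece, on which $\eta_X=\eta$, and two ends, on which $\eta_X$ is holomorphic and decays exponentially. Apply the residue theorem to the three pieces and add. The form $\eta_X$ jumps by $a_\ell\,dz$ across a cut. Each cut therefore contributes $a_\ell$ times its length, with a sign independent of $s$ and $t$. This proves \eqref{eq:strip}.

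Now subtract \eqref{eq:strip} for the interval $[-t,0]$ from \eqref{eq:strip} for $[0,t]$. The linear terms cancel, as do the poles on $c(X)$, and \eqref{eq:step} remains.
\end{proof}

\subsection{Proof of the Main Theorem.}\label{subsec:proof}
Lemma \ref{lem:unfold}, Proposition \ref{prop:orbit} and \eqref{eq:fold} give
\begin{equation}\label{eq:sum}
I_{T,h}(\tau)=\sum_{X\in\Gamma\backslash\Lambda}K_X\,q^{Q(X)}-2\pi i\sum_{\zeta\in M}r_\zeta\,\Psi_h(\tau,\zeta)+o(1),
\end{equation}
and the first series converges absolutely. It depends on $T$ only through cases (d) and (b).

In case (d), collect the terms $iT(a_{\ell_X}-a_{\ell_{-X}})$ by cusps. The cusp $[\ell]$ receives $iTa_\ell\sgn(B)$ from each $\Gamma_\ell$-orbit of vectors $[0,B,C]\in L+h$ with $B\ne0$. For each $B$ that occurs, $C$ runs over a coset of $\beta_\ell\Zb$ and is taken modulo $\alpha_\ell B$. So there are $|B|\alpha_\ell/\beta_\ell$ such orbits (this count also appears in \cite[Lemma 3.1]{BFIL}). These terms thus add up to the absolutely convergent series
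\[
iT\sum_{[\ell]}\frac{a_\ell\alpha_\ell}{\beta_\ell}\sum_BB\,q^{NB^2/4}=T\,U_h(\tau).
\]
What is left of cases (c) and (d) is $2\pi i\sum_{m>0}\Tr_{m,h}(\eta)q^m$, which therefore converges absolutely as well.

In case (b), the group $\Gamma_\ell$ fixes $\ell$ pointwise. So the total contribution is $-2\pi i\sum_{[\ell]}r_{[\ell]}S_\ell$, where
\[
S_\ell:=\sum_{X\in\Lambda\cap\ell}\tpsi_X(\sigma_\ell(iT)).
\]
If $h_\ell=0$, this sum is empty or cancels under $X\mapsto-X$, so $S_\ell=0=\Psi_h(\tau,[\ell])$. Otherwise put $b=h_\ell/\beta_\ell$ and $\delta=\sqrt N\beta_\ell/T$. The values of $p_X$ that occur are $-\delta(k+b)$ with $k\in\Zb$. By the mean value theorem,
\[
S_\ell=\sum_{k\ge0}\int_{\delta(k+b)}^{\delta(k+1-b)}g(t)\,dt=(1-2b)\sum_{k\ge0}\delta\,g(t_k),\qquad t_k\in[\delta k,\delta(k+1)].
\]
As $g$ decreases on $[0,\infty)$, this Riemann sum is within $\delta g(0)$ of $\frac12$. Hence $S_\ell\to\frac12-b=\Psi_h(\tau,[\ell])$ as $T\to\infty$. Inserting these evaluations into \eqref{eq:sum} proves that the limit $I(\tau,\eta)$ exists and is given by \eqref{eq:main}.

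Every $I_T$ satisfies \eqref{eq:weil}, because the kernel does. So does the pointwise limit $U=\lim I_T/T$, and hence so does $I=\lim(I_T-TU)$.

The series of traces converges on all of $\Hb$, so it is holomorphic, and the cusp terms in \eqref{eq:main} are constant. For $\zeta\in M$, regard $v$ in $\Psi_h(\tau,\zeta)$ as a complex variable independent of $\tau$. As in \eqref{eq:tail}, the terms are holomorphic and of size
\[
O\bigl(e^{-\pi(2Q(X)\operatorname{Im}\tau+p_X^2\operatorname{Re}v)}\bigr)
\]
near any point with $v=\operatorname{Im}\tau$. The quadratic form in the exponent stays positive definite there, so the series converges uniformly. Thus $\Psi_h(\tau,\zeta)$ is real-analytic and may be differentiated termwise. This shows $I\in\Ac_{3/2}(\rho_L)$, and \eqref{eq:lower} follows from
\[
L_\tau\bigl(\tpsi_X\,q^{Q(X)}\bigr)=v^2\,\frac{\partial\tpsi_X}{\partial v}\,q^{Q(X)}=\frac v2\,p_X\,g(p_X)\,q^{Q(X)}.
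\]
Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of Theorem \ref{thm:one}.}
The scalar-valued statements of \cite{BFIL} are derived in Section 3.8 there by taking linear combinations of the components $I_h$. That step does not depend on how Theorem \ref{thm:main} is proved. We carry it out in level one.

Take $N=1/|\Delta|$ and $L=\{[A,B,C]:A,B/2,C\in\Delta\Zb\}$. Then $L'$ consists of all integral forms. Extend $\chi_\Delta$ by zero to the forms whose discriminant is not $\Delta$ times a discriminant. It is then a $\PSL_2(\Zb)$-invariant function on $L'/L$. Let $\Gamma$ be the kernel of the action of $\PSL_2(\Zb)$ on $L'/L$, and pull $\eta$ back to $\Gamma\backslash\Hb$.

The twisted Shintani kernel $\sum_h\chi_\Delta(h)\Theta_h(4\tau,z,\varphi_\Sh)$ has weight $3/2$ for $\Gamma_0(4)$, see \cite[Section 2.1]{ABS}. By the limit argument of Section \ref{subsec:proof}, so does $\sum_h\chi_\Delta(h)I_h(4\tau,\eta)$. Expand this function by \eqref{eq:main}. The sums over geodesics and over poles are both $[\PSL_2(\Zb):\Gamma]$ times the corresponding sums for $\PSL_2(\Zb)$. After division by $2\pi i\,[\PSL_2(\Zb):\Gamma]$, the traces give the series of winding numbers, the pole at $i$ gives the series of error functions, and the pole at $\infty$ gives
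\[
\sum_{n=0}^{|\Delta|-1}\chi_\Delta([0,0,-n])\,\Bb_1\Bigl(\frac n{|\Delta|}\Bigr)=-\sum_{n=0}^{|\Delta|-1}\Bigl(\frac\Delta n\Bigr)\Bb_1\Bigl(\frac n{|\Delta|}\Bigr)=L(0,\Delta).
\]
This is the function in Theorem \ref{thm:one}. \qed

\begin{thebibliography}{BFIL}

\bibitem[ABS]{ABS} C. Alfes-Neumann, K. Bringmann and M. Schwagenscheidt, \emph{On the rationality of cycle integrals of meromorphic modular forms}, arXiv:1810.00612.

\bibitem[AS]{AS} C. Alfes-Neumann and M. Schwagenscheidt, \emph{Shintani theta lifts of harmonic Maass forms}, arXiv:1712.04491.

\bibitem[Bo]{Bo} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[BFIL]{BFIL} J. H. Bruinier, J. Funke, \"O. Imamo\={g}lu and Y. Li, \emph{Modularity of generating series of winding numbers}, Res. Math. Sci. \textbf{5} (2018), Article 23. Numbering follows arXiv:1711.08907.

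\bibitem[FK]{FK} J. Funke and S. Kudla, \emph{Mock modular forms and geometric theta functions for indefinite quadratic forms}, J. Phys. A \textbf{50} (2017), 404001.

\bibitem[FM]{FM} J. Funke and J. Millson, \emph{Cycles in hyperbolic manifolds of non-compact type and Fourier coefficients of Siegel modular forms}, Manuscripta Math. \textbf{107} (2002).

\bibitem[KM]{KM} S. Kudla and J. Millson, \emph{Geodesic cycles and the Weil representation I}, Compositio Math. \textbf{45} (1982), 207--271.

\bibitem[LZ]{LZ} Y. Li and S. Zemel, \emph{Shintani lifts of nearly holomorphic modular forms}, arXiv:2012.08280.

\bibitem[Sh]{Sh} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975), 83--126.

\bibitem[Za]{Za} D. Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 415--437.

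\bibitem[Zw]{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.

\end{thebibliography}

\end{document}
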